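\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Em}{E_{\rm max}}

\title{Thin tubes and sharper de Sitter constraints\\ on brane tensions and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Festina Lente bounds on $p$-branes follow from the rate at which branes with Chern-Simons couplings nucleate in the electric field of a Nariai black hole. Existing estimates assume that the brane is a round bubble or that it wraps the horizon. We treat the shape as a variable and find that, for $p\geq2$, thin branes nucleate with a parametrically smaller exponent. For neutral strings and 2-branes we obtain the exponent in closed form on the entire Nariai branch, at leading order in the short-distance cutoff. An isoperimetric argument shows that no other neutral configuration, of any shape or topology, does better. For higher $p$ we give upper and lower bounds, which have the same scaling when the thin directions can carry world-volume flux. The resulting Festina Lente inequalities include the previously open cases $p=3,4$ and continue to apply when a round bubble would not fit in the spacetime. For D-branes we show that every neutral process within the probe Born-Infeld description is slow.
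\end{abstract}

\section{Introduction}
\label{sec:intro}

Black hole decay is one of the few guides to the Swampland~\cite{Vafa,WGC} that can be used in de Sitter (dS) space without a controlled string construction. The Festina Lente (FL) conjecture~\cite{FL1,FL2} asks that the largest charged black holes in dS space, the Nariai black holes, lose their charge slowly. Their electric field is $E\sim M_d^{(d-2)/2}H$, with $M_d$ the reduced Planck mass and $H$ the Hubble rate. Suppressing Schwinger production of particles of mass $m$ and charge $q$ then requires $m^2\gtrsim qE$.

Hassan, Obied and March-Russell~\cite{HOM} extended this reasoning to a $p$-brane of tension $T$ that couples to the bulk gauge field $A$ through
\begin{equation}
\label{eq:coupling}
g\int A\wedge (F^{\rm (B)})^{k}\quad(p\text{ even}),\qquad
g\int A\wedge d\theta\wedge (F^{\rm (B)})^{k}\quad(p\text{ odd}).
\end{equation}
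Here $F^{\rm(B)}$ and $\theta$ are a canonically normalized field strength and scalar on the brane. Throughout the paper we write
\begin{equation}
\label{eq:R}
k=\lfloor p/2\rfloor,\qquad n=\lceil p/2\rceil,\qquad R=\frac{T^{1-n/2}}{k!\,gE}.
\end{equation}
They assumed that the brane nucleates as a neutral, polarized sphere and estimated a radius of order $R$ and a tunnelling exponent $B\sim TR^{p+1}$. In our notation their bound is
\begin{equation}
\label{eq:old}
TR^{p+1}\gtrsim1\quad\text{or}\quad R\gtrsim H^{-1},\qquad p\neq3,4 .
\end{equation}
The second option arises because a large bubble does not fit in the Nariai geometry. Hassan~\cite{Hassan} recently studied that regime for $p=2$, using branes that wrap the horizon. He found $B\sim TR/H^2$ and hence $T\gtrsim(g\Mpl)^{2/3}H^2$.

Both calculations fix the shape of the brane in advance. This raises a question: which brane actually nucleates fastest? The electric field rewards a brane for separating charge along the field, but gives no reward for extending in the other directions. We will see that the brane collapses in those directions down to the shortest radius of curvature $\epsilon$ at which its action can be trusted.

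We consider both the quadratic (Q) world-volume action of~\cite{HOM} and the Born-Infeld (BI) action. Let $L$ be the radius of the $dS_2$ factor of the Nariai geometry and let $\lambda=R/L$. For neutral branes with $p=1,2$, minimizing over all shapes gives, at leading order in $\epsilon$,
\begin{equation}
\label{eq:main}
B_{\rm Q}=4\pi\mu L^2\left[1-\frac{\ln(1+2\lambda^2)}{2\lambda^2}\right],\qquad
B_{\rm BI}=4\pi\mu L^2\left[1-\frac{\operatorname{arsinh}\lambda}{\lambda\sqrt{1+\lambda^2}}\right],
\end{equation}
where $\mu=2T$ for $p=1$ and $\mu=2\pi\epsilon T$ for $p=2$. For $p\geq3$ and the BI action we show that
\begin{equation}
\label{eq:mainp}
\frac{c_p\,T\epsilon^{p-1}}{R^{-2}+L^{-2}}\;\leq\; B\;\leq\; K_p\,T\epsilon^{k}R^{n+1},
\end{equation}
with $c_p>0$ and an explicit constant $K_p$. The same scalings hold for the quadratic action in the range described in section~\ref{sec:neutral}. The upper bound is smaller than the estimate of~\cite{HOM} by a factor $(\epsilon/R)^{k}$. When the thin directions can carry flux and $R\ll L$, the lower bound is attained up to a constant.

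The FL requirement that $B$ exceed a threshold $B_0$ then gives a single inequality for every $p$,
\begin{equation}
\label{eq:FL}
T^{\frac1{n+1}+\frac{2-n}{2}}\;\geq\;k!\left(\frac{B_0}{K_p\,\epsilon^{k}}\right)^{\frac1{n+1}}\sqrt{\frac{(d-1)(d-2)}{d-3}}\;g\,M_d^{\frac{d-2}{2}}H .
\end{equation}
For $p\geq2$ this is parametrically stronger than~\eqref{eq:old} whenever the threshold lies inside the thin-wall regime $R\gg\epsilon$. If instead one takes $B_0\sim1$ and $\epsilon\sim T^{-1/(p+1)}$, it has the same scaling as the first inequality in~\eqref{eq:old}. Our lower bounds show that no neutral process can improve that scaling.

Several ingredients are borrowed. The low cost of thin membrane tubes is familiar from~\cite{dWLN}, and our tubes behave as superconducting strings~\cite{Witten}. Decay in the absence of a saddle point is described by constrained instantons~\cite{Affleck,EGR}, and a decay rate dominated by the cutoff appeared in~\cite{KRRZ}. For $p=1$ the BI problem is equivalent to a known one. Its solution is the Brown-Teitelboim instanton~\cite{BT} when $L=\infty$, and a constant mean curvature sphere in $S^2\times\mathbb R$~\cite{Pedrosa} otherwise. Our lower bound adapts the method of rearrangements~\cite{Talenti}. Bounds on the bounce action of scalar fields were given in~\cite{Dasgupta,ST}.

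Section~\ref{sec:review} sets out the background and our assumptions. Section~\ref{sec:neutral} derives~\eqref{eq:main} and~\eqref{eq:mainp}. Section~\ref{sec:flux} treats branes with net charge and compares with~\cite{Hassan}. We extract the FL bounds in section~\ref{sec:bounds}, test them on D-branes in section~\ref{sec:string} and conclude in section~\ref{sec:conclusion}. Two appendices contain elementary inequalities.

\section{Review of the Festina Lente conjecture for branes}
\label{sec:review}

Einstein-Maxwell theory with cosmological constant $\frac12(d-1)(d-2)H^2$, $d\geq4$, has Nariai solutions $dS_2\times S^{d-2}$ with a uniform electric field $E$. The radii $L$ and $r_0$ of the two factors obey
\begin{equation}
\label{eq:nariai}
\frac1{L^2}=(d-1)H^2\left(1-\frac{E^2}{\Em^2}\right),\qquad
\frac{d-3}{r_0^2}=(d-1)H^2+\frac{E^2}{(d-2)M_d^{d-2}},
\end{equation}
where
\begin{equation}
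\Em^2=\frac{(d-1)(d-2)}{d-3}\,M_d^{d-2}H^2 .
\end{equation}
At the ultracold point $E=\Em$ the radius $L$ diverges while $r_0\sim H^{-1}$. The Euclidean geometry is $S^2_L\times S^{d-2}$, with $dA=iE\varpi$ and $\varpi$ the area form of $S^2_L$.

A Euclidean history of a $p$-brane, $1\leq p\leq d-2$, is a closed oriented immersed $(p+1)$-manifold $\Sigma$ with induced metric $h$. We denote its projections to the two factors by $x:\Sigma\to S^2_L$ and $y:\Sigma\to S^{d-2}$. We call $x(\Sigma)$ the \emph{shadow} and denote its area by $S$. Define $\cF=F^{\rm(B)}/\sqrt T$, $\vartheta=\theta/\sqrt T$ and
\begin{equation}
\Omega=\frac{\cF^k}{k!}\quad(p\text{ even}),\qquad \Omega=d\vartheta\wedge\frac{\cF^k}{k!}\quad(p\text{ odd}).
\end{equation}
The two Lagrangians are
\begin{equation}
\cL_{\rm Q}=1+\tfrac12|\cF|^2+\tfrac12|d\vartheta|^2,\qquad
\cL_{\rm BI}=\sqrt{\frac{\det(h+\cF+d\vartheta\otimes d\vartheta)}{\det h}},
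\end{equation}
where $|\cF|^2=\frac12\cF_{ab}\cF^{ab}$ and $\vartheta$ is absent for even $p$. We keep both because $|\cF|\sim1$ on the relevant configurations.

We call a history \emph{neutral} if $\Omega=dC$ is exact, so that every closed brane in it has zero total charge. All the bubbles of~\cite{HOM} are neutral. For such histories the Euclidean action is, with a suitable choice of orientation,
\begin{equation}
\label{eq:action}
I=T\int_\Sigma \cL\,dV-\frac TR\int_\Sigma x^*\varpi\wedge C .
\end{equation}

We make three physical assumptions. First, as in~\cite{HOM,Hassan}, the brane is a probe and we do not compute fluctuation determinants.

Second, the action is used only when the extrinsic curvature satisfies $|\mathrm{II}(t,t)|\leq1/\epsilon$ for all unit tangent vectors $t$. One may think of $\epsilon$ as a multiple of the brane thickness or of the string length. We work to leading order as $\epsilon\to0$ at fixed $R$, $L$ and $r_0$.

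Third, the nucleation rate is $\Gamma\propto e^{-B}$, where $B$ is the height of the barrier in the Euclidean action,
\begin{equation}
\label{eq:minmax}
B=\inf_{\rm paths}\;\max_{\rm path}\,I .
\end{equation}
A path is a one-parameter family of real histories that begins with one of size $O(\epsilon)$ and ends with one of negative action. We allow the topology to change and ask only that $I$ and $S$ vary continuously. This is the usual variational description of a bounce with one negative mode~\cite{Coleman,CGM}, and it still makes sense when the optimum lies at the cutoff. Extremizing over the radius of a sphere, as in~\cite{HOM}, amounts to choosing one path. Any path bounds $B$ from above, and so gives a valid necessary condition for slow decay.

The FL criterion is that $B\geq B_0$ for the processes that discharge a Nariai black hole. We keep $B_0$ as a parameter. The sharp particle bound conjectured in~\cite{FL2} corresponds to $B_0=\pi$. Asking instead for less than one event per Hubble volume and Hubble time makes $B_0$ the logarithm of the prefactor in Hubble units, which can be large. The criterion is a conjecture and is contested~\cite{AvdSV}. In particular,~\cite{ALSS} gives evidence that fast discharge away from the ultracold point need not cause a global crunch. Our results for $B$ do not depend on the conjecture, but their use as Swampland constraints does.

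\section{Neutral branes with world-volume gauge fields}
\label{sec:neutral}

We first explain why the shape cannot be taken to be round. We then construct the optimal configurations for $p=1,2$, prove that they are optimal, and generalize to all $p$.

\subsection{The round bubble is not a saddle point}
\label{sec:nogo}

The Chern-Simons term in~\eqref{eq:action} does not involve $y$. Suppose that $y(\Sigma)$ lies in an open hemisphere, and let $\psi<\pi/2$ be the angle from its pole. Under the contraction $\delta\psi=-\sin\psi$ the induced metric changes by $\delta h=-2\cos\psi\;y^*g_{S^{d-2}}$. Writing $G=h+d\vartheta\otimes d\vartheta$ and $\cM=G+\cF$, we find
\begin{equation}
\delta I_{\rm BI}=\frac T2\int\sqrt{\det\cM}\;\operatorname{tr}\!\left(\cM^{-1}G\,\cM^{-\mathsf T}\,\delta h\right).
\end{equation}
The matrix $\cM^{-1}G\cM^{-\mathsf T}$ is the symmetric part of $\cM^{-1}$ and is positive definite. The variation $\delta h$ is negative semi-definite. It is non-zero for $p\geq2$, since $\Sigma$ cannot then be immersed in $S^2_L$ alone. Hence $\delta I_{\rm BI}<0$: \emph{for $p\geq2$ the BI action has no real saddle point that fits in a hemisphere}. The same argument with a rescaling of $y$ excludes compact saddles in flat space.

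Now take the quadratic action in flat space with $p=2$. Use polar coordinates $(\rho,\chi)$ for $x$ and $(r,\phi)$ for $y$. Let $\Sigma$ be generated by a curve $(\rho(l),r(l))$ with arc length $l$, and let $\cF=d\alpha(l)\wedge d\phi$. Then
\begin{equation}
I=4\pi^2T\int dl\left[\rho r+\frac{\rho\,\alpha'^2}{2r}-\frac{\rho^2\alpha'}{2R}\right]
\;\longrightarrow\;4\pi^2T\int dl\,\rho r\left(1-\frac{\rho^2}{8R^2}\right),
\end{equation}
where we inserted the regular solution $\alpha'=\rho r/2R$. On a sphere of radius $b$ this is the gauge field found in~\cite{HOM}, and $I=2\pi^2Tb^3(1-b^2/16R^2)$. The maximum is at $b^2=48R^2/5$, where
\begin{equation}
\label{eq:round}
I_{\rm round}=\tfrac45\pi^2Tb^3\simeq235\,TR^3 .
\end{equation}
If we stretch this sphere by $r\to(1+\delta)r$ and set $c=\rho/b$, we obtain
\begin{equation}
\frac{\partial I}{\partial\delta}=4\pi^2Tb^3\int_0^1c\left(1-\tfrac65c^2\right)(1+c^2)\,dc=\pi^2Tb^3>0 .
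\end{equation}
The round bubble therefore solves the gauge field equation but not the embedding equation. It lowers its action by becoming thinner.

For $p\geq5$ the quadratic action has no real saddle of spherical topology in flat space, by a Derrick argument~\cite{Derrick}. Split the action into tension, kinetic and Chern-Simons parts, $I=V+K_\cF+K_\vartheta-W$. Stationarity under rescaling the fields gives $2K_\cF=kW$ and $2K_\vartheta=(n-k)W$, so $W\geq0$. Stationarity under dilating $\Sigma$ gives $(p+1)V+(p-3)K_\cF+(p-1)K_\vartheta=2W$. For $p\geq5$ the left side exceeds $4W$, which is a contradiction.

\subsection{Nucleation of strings and 2-branes}
\label{sec:tube}

A round disc of area $a$ in $S^2_L$ has perimeter $P(a)=\sqrt{4\pi a-a^2/L^2}$. We will use the increasing function $s(a)$ and its inverse,
\begin{equation}
\label{eq:s}
s(a)=\frac{a}{R\,P(a)},\qquad a(s)=\frac{4\pi}{(sR)^{-2}+L^{-2}} .
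\end{equation}

Take a disc $D\subset S^2_L$ of area $S$ at a point of a great sphere $S^p\subset S^{d-2}$. Let $\Sigma$ be the boundary of its $\epsilon$-neighbourhood in $S^2_L\times S^p$. This consists of a tube $D\times S^{p-1}_\epsilon$ and a rounded rim, and it respects the curvature bound. The cross-section is a pair of points for $p=1$ and a circle for $p=2$, so the tension per unit area of $D$ is the quantity $\mu$ in~\eqref{eq:main}.

Choose a radially decreasing function $u\geq0$ on $D$ that vanishes on $\partial D$. For $p=1$ set $\vartheta=\pm u$ on the two sheets, and for $p=2$ set $\cF=d(\epsilon u\,d\phi)$. The fields vanish on the rim, whose action is of relative order $\epsilon$. With $j=|\nabla u|=|\Omega|$, the Lagrangians are $\cL(j)=1+j^2/2$ and $\cL(j)=\sqrt{1+j^2}$. Label circles in $D$ by the area $a$ they enclose. Using $j=P\,|du/da|$ and integrating by parts,
\begin{equation}
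I=\mu\int_D\left[\cL(j)-\frac uR\right]=\mu\int_0^S\big[\cL(j)-s(a)\,j\big]\,da .
\end{equation}
We can now minimize over $j$ point by point. This gives
\begin{equation}
\label{eq:IS}
I(S)=\mu\int_0^Sw(s(a))\,da,\qquad w(s)=\inf_{j\geq0}\,[\cL(j)-sj],
\end{equation}
where
\begin{equation}
\label{eq:w}
w_{\rm Q}=1-\frac{s^2}2\quad\text{at } j=s,\qquad\quad
w_{\rm BI}=\sqrt{1-s^2}\quad\text{at } j=\frac{s}{\sqrt{1-s^2}} .
\end{equation}
The function $w$ decreases to zero at $s_*=\sqrt2$ (Q) or $s_*=1$ (BI). Thus $I(S)$ increases until $S=S_*\equiv a(s_*)$. We write $I(S_*)=\mu\cB$.

We must still continue the path to negative action without exceeding $\mu\cB$. For the quadratic action we simply enlarge the disc, since~\eqref{eq:IS} decreases to $-\infty$ as $S\to4\pi L^2$. For the BI action we first add a constant $u_0$ to the profile on the critical disc. The resulting step at the edge, understood as a steep ramp, costs $\mu u_0P(S_*)$. The Chern-Simons term gains $\mu u_0S_*/R$, and the two cancel because $s_*=1$. We then move the step outwards, which gives
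\begin{equation}
I=\mu\left[\cB+(S-S_*)+u_0\left(P(S)-S/R\right)\right].
\end{equation}
The function $P(S)-S/R$ is strictly concave and vanishes at $0$ and $S_*$, so its slope is negative for $S\geq S_*$. For large enough $u_0$ the action therefore decreases monotonically through zero.

Steps and kinks in $u$ can be removed by averaging over a distance $\epsilon$. This preserves $\int u$, does not increase $\int(\cL-1)$ because $\cL$ is convex, and widens $D$ by $\epsilon$. We conclude that $B\leq\mu\cB\,[1+O(\epsilon)]$.

Finally, integration by parts gives $\cB=-\int_0^{s_*}a(s)\,w'(s)\,ds$, so that
\begin{align}
\cB_{\rm Q}&=4\pi R^2\int_0^{\sqrt2}\frac{s^3\,ds}{1+\lambda^2s^2}
=4\pi L^2\left[1-\frac{\ln(1+2\lambda^2)}{2\lambda^2}\right],\\
\cB_{\rm BI}&=4\pi L^2\int_0^1\left[1-\frac1{1+\lambda^2(1-w^2)}\right]dw
=4\pi L^2\left[1-\frac{\operatorname{arsinh}\lambda}{\lambda\sqrt{1+\lambda^2}}\right].
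\end{align}
These are the expressions in~\eqref{eq:main}. Nothing was assumed about $R/r_0$, since the tube is thin in the directions of $S^{d-2}$. For $\lambda\to\infty$ both exponents tend to $4\pi\mu L^2$, the action for gravitational nucleation of a string~\cite{BGV}. At the ultracold point,
\begin{equation}
\label{eq:flat}
B_{\rm Q}=4\pi\mu R^2,\qquad B_{\rm BI}=\tfrac{8\pi}3\mu R^2 .
\end{equation}
For the 2-brane, $B_{\rm Q}=8\pi^2\epsilon TR^2$ is smaller than~\eqref{eq:round} by a factor of about $\epsilon/3R$.

As a check, consider the quadratic action at $L=\infty$, where $u=(8R^2-\rho^2)/4R$. The brane is born as a tube along the field, occupying $|z|\leq\sqrt8R$. Its charge per unit length is proportional to $-\partial_zu=z/2R$, so it screens the field. Its energy is
\begin{equation}
\mu\int dz\left[1+\tfrac12(\partial_zu)^2-\frac uR\right]=\mu\int_{-\sqrt8R}^{\sqrt8R}dz\left[\frac{3z^2}{8R^2}-1\right]=0,
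\end{equation}
as it must be for a state reached by tunnelling.

\subsection{A lower bound for arbitrary shapes}
\label{sec:lower}

We now take any neutral history, for any $p$, with no assumption of symmetry. The starting point is the pointwise inequality
\begin{equation}
\label{eq:pointwise}
\cL\geq w(s)+s\,|\Omega|,\qquad 0\leq s\leq s_* .
\end{equation}
For $p=1,2$ this is the definition of $w$. For $p\geq3$ we show in appendix~\ref{app:pointwise} that it holds with $w=1$ and $s_*=1$. In the case of the quadratic action with $p\geq5$ we need the skew eigenvalues of $\cF$ to be at most one, and we restrict that action to this range. There is no restriction in the other cases.

\paragraph{Reduction to two dimensions.}
Let $\Sigma_x$ be the fibre of $\Sigma$ above a point of $S^2_L$, and define the polarization
\begin{equation}
\Theta(x)=\int_{\Sigma_x}C .
\end{equation}
It is defined almost everywhere and vanishes outside the shadow. The Chern-Simons term in~\eqref{eq:action} is $-(T/R)\int\Theta\,\varpi$. For any 1-form $\eta$ on $S^2_L$, Stokes' theorem gives
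\begin{equation}
\left|\int\Theta\,d\eta\right|=\left|\int_\Sigma x^*\eta\wedge\Omega\right|\leq\int_\Sigma|\eta|\,|\Omega|\,dV,
\end{equation}
because the projection $x$ does not increase lengths. Hence $U=|\Theta|$ has bounded variation, and for every function $\varphi\geq0$ on $S^2_L$,
\begin{equation}
\label{eq:BV}
\int\varphi\,|\nabla U|\leq\int_\Sigma\varphi(x)\,|\Omega|\,dV .
\end{equation}

\paragraph{The isoperimetric step.}
Suppose that $S\leq S_*=a(s_*)$. For $t\geq0$ let $a_t\leq S$ be the area of $\{U>t\}$, and define
\begin{equation}
\hat s(x)=s\big(a_{U(x)}\big)\in[0,s_*].
\end{equation}
Where $U$ jumps we use its lower value, so that $\hat s\geq s(a_t)$ on the boundary of $\{U>t\}$. The coarea formula~\cite{AFP} states that $\int\varphi|\nabla U|=\int_0^\infty dt\int_{\partial\{U>t\}}\varphi$. The isoperimetric inequality on the sphere states that a set of area $a$ has perimeter at least $P(a)$. Together with~\eqref{eq:BV} and~\eqref{eq:s} they give
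\begin{equation}
\int_\Sigma\hat s\,|\Omega|\,dV\geq\int_0^\infty s(a_t)P(a_t)\,dt=\frac1R\int_0^\infty a_t\,dt=\frac1R\int U\varpi\geq\frac1R\int\Theta\,\varpi .
\end{equation}
We now use~\eqref{eq:pointwise} with $s=\hat s(x)$. The term $\hat s|\Omega|$ outweighs the Chern-Simons term, and we are left with
\begin{equation}
\label{eq:master}
I\geq T\int_\Sigma w\big(\hat s(x)\big)\,dV\qquad\text{whenever } S\leq S_* .
\end{equation}
In particular $I\geq0$ for $S\leq S_*$. Every path to negative action must therefore contain a history with $S=S_*$.

\paragraph{Strings and 2-branes.}
Appendix~\ref{app:volume} shows that for $p=1,2$ and any $\varphi\geq0$,
\begin{equation}
\label{eq:density}
T\int_\Sigma\varphi(x)\,dV\geq\mu\int_{x(\Sigma)}\varphi\,\varpi ,
\end{equation}
up to a relative correction $O(\epsilon^2/r_0^2)$. Given $a\leq S$, let $t$ be the smallest level with $a_t\leq a$. The part of the shadow where $U\geq t$ has area at least $a$, and on it $\hat s\leq s(a)$. Since $w$ is decreasing, $w(\hat s)\geq w(s(a))$ on a set of area at least $a$. As this holds for every $a\leq S$, equations~\eqref{eq:master} and~\eqref{eq:density} give
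\begin{equation}
I\geq\mu\int_0^Sw(s(a))\,da .
\end{equation}
The right side is exactly the action~\eqref{eq:IS} of the tube. Setting $S=S_*$ gives $B\geq\mu\cB$, which completes the derivation of~\eqref{eq:main}.

\paragraph{Higher branes.}
For $p\geq3$, equation~\eqref{eq:master} reads $I\geq T\,{\rm Vol}(\Sigma)$. Appendix~\ref{app:volume} shows that ${\rm Vol}(\Sigma)\geq c_p\epsilon^{p-1}S/4\pi$ with $c_p>0$ depending only on $p$. Setting $S=a(1)$ gives the lower bound in~\eqref{eq:mainp}.

\subsection{Generalizations to $p$-branes in $d$ dimensions}
\label{sec:general}

It remains to construct paths for $p\geq3$. The scaling argument of~\cite{HOM} fails for $p=3,4$ because the field equations are linear and do not fix the amplitude. In~\eqref{eq:minmax} we are free to choose the amplitude, so these cases need no special treatment. We write $\sigma_m$ for the volume of the unit $m$-sphere.

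\subsubsection{Born-Infeld branes}

Take the same $\Sigma$ as in section~\ref{sec:tube}, and set $\mu=T\sigma_{p-1}\epsilon^{p-1}$. In normal coordinates $y_1,\dots,y_p$ on $S^p$ choose
\begin{equation}
\cF=f\sum_{i=1}^kdy_{2i-1}\wedge dy_{2i},\qquad \vartheta=fy_p\quad(p\text{ odd}),
\end{equation}
with $f$ constant. Then $\Omega=f^n\,d^py$ is exact, and over $D$ we have $\Theta=f^n\sigma_{p-1}\epsilon^p/p$.

In the ambient $p+2$ dimensions the matrix $\cM=1+\cF+d\vartheta\otimes d\vartheta$ has determinant $(1+f^2)^n$. The symmetric part of its inverse is $1$ along $S^2_L$ and $(1+f^2)^{-1}$ along $y$. Restricting $\cM$ to a hyperplane with unit normal $\nu$ multiplies the determinant by $\nu^{\mathsf T}\cM^{-1}\nu$. Hence
\begin{equation}
\cL_{\rm BI}=(1+f^2)^{\frac{n-1}2}\sqrt{1+f^2\cos^2\gamma},
\end{equation}
where $\cos\gamma$ is the component of $\nu$ along $S^2_L$. This component vanishes on the tube. The rim has a hemispherical cross-section, over which $\cos\gamma$ integrates to $\sigma_{p-1}\epsilon^p/p$.

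Set $f=p\,\xi R/\epsilon$ with $\xi>1$. Adding the tube, the rim and the Chern-Simons term gives, at leading order in $\epsilon$,
\begin{equation}
I=\mu f^{n-1}\left[S+\xi R\,P(S)-\xi S\right].
\end{equation}
This becomes negative for large $S$. It has the form of the action of a charged particle, for which~\cite{Garriga}
\begin{equation}
\label{eq:particle}
\max_S\,[MP(S)-\Delta S]=2\pi L\left[\sqrt{M^2+\Delta^2L^2}-\Delta L\right]\leq\frac{\pi M^2}{\Delta}.
\end{equation}
With $M=\xi R$, $\Delta=\xi-1$ and the choice $\xi=(n+1)/n$ we obtain
\begin{equation}
\label{eq:Kp}
B\leq K_p\,T\epsilon^kR^{n+1},\qquad K_p=\pi\,\frac{(n+1)^{n+1}}{n^n}\,p^{\,n-1}\sigma_{p-1}.
\end{equation}
This is the upper bound in~\eqref{eq:mainp}. It holds for all $R/L$ and $R/r_0$. In particular, $K_3=81\pi^2$ and $K_4=54\pi^3$.

\subsubsection{Weak world-volume fields}
\label{sec:weak}

The last construction uses large fields. We now obtain the same scaling with weak fields, so that the result applies to the quadratic action and to any nonlinear completion of it. We assume for the moment that $R\ll r_0,L$, so that the background is flat.

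Fix an integer $1\leq m\leq n$, and put $m'=m$ for even $p$ and $m'=m-1$ for odd $p$. Let $X$ be a product of $m'$ circles, with angles $\phi_i$, and $n-m$ two-spheres, with unit-radius area forms $\omega_j$. It has dimension $p-m$. Like any product of spheres it embeds as a hypersurface, here in $\mathbb R^{p-m+1}$. We fix its shape and scale it to a size of order $\epsilon$, with curvature below $1/2\epsilon$ and volume $V_X\sim\epsilon^{p-m}$.

Now take a round sphere $S^{m+1}$ of radius $b$ in the space spanned by the two $x$ directions and $m$ transverse directions $z_1,\dots,z_m$. Its normal spaces in $\mathbb R^{p+2}$ have dimension $p-m+1$. Placing a copy of $X$ in each gives $\Sigma=S^{m+1}\times X$, whose metric is a product up to $O(\epsilon/b)$. For a fixed small number $f$, choose
\begin{equation}
\cF=f\epsilon\sum_{i=1}^{m'}dz_i\wedge d\phi_i+f\epsilon^2\sum_{j=1}^{n-m}\omega_j,\qquad\vartheta=fz_m\quad(p\text{ odd}).
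\end{equation}
The field strengths are $O(f)$, so $\cL\leq\bar\cL=1+O(f^2)$. Since $\cF$ is a sum of $k$ decomposable terms,
\begin{equation}
\Omega=\pm f^n\,dz_1\wedge\dots\wedge dz_m\wedge\omega_X,\qquad
\omega_X=\epsilon^{p-m}\bigwedge_id\phi_i\wedge\bigwedge_j\omega_j .
\end{equation}
This form is exact. Write $\int_X\omega_X=\beta V_X$, where $\beta>0$ depends only on the shape of $X$. Stokes' theorem on the ball bounded by $S^{m+1}$ gives
\begin{equation}
I\leq TV_X\,\sigma_{m+1}\left[\bar\cL\,b^{m+1}-\frac{\beta f^n\,b^{m+2}}{(m+2)R}\right].
\end{equation}
The right side is maximal at $b_*=(m+1)\bar\cL R/(\beta f^n)$ and then decreases through zero. Therefore
\begin{equation}
\label{eq:family}
B\leq\frac{\sigma_{m+1}\bar\cL}{m+2}\,TV_X\,b_*^{m+1}\sim T\epsilon^{p-m}R^{m+1}.
\end{equation}

For $m=n$ there are no two-spheres and $\cF$ is exact. This path is always available, and it reproduces the scaling of~\eqref{eq:Kp}.

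For $m<n$ each two-sphere carries a flux $4\pi f\epsilon^2\sqrt T$. This must be a multiple of $2\pi/e$, where $e$ is the world-volume gauge coupling, which can be arranged if
\begin{equation}
\epsilon\gtrsim r_e\equiv(e^2T)^{-1/4}.
\end{equation}
The best choice is then $m=1$. In this case we may flatten $S^2$ to a doubled disc, with $z_1$ replaced by the function $\pm(b-\rho)$ on the two sheets. The action becomes $I\leq2\pi TV_X[\bar\cL b^2-\beta f^nb^3/3R]$, and the condition $R\ll r_0$ is no longer needed. Comparing with the lower bound in~\eqref{eq:mainp}, we have determined the scaling of the neutral exponent for every $p$:
\begin{equation}
\label{eq:twosided}
B\asymp T\epsilon^{p-1}R^2\qquad\text{for } r_e\lesssim\epsilon\ll R\ll L,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants.

\section{Branes with net world-volume flux}
\label{sec:flux}

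If $\Omega$ is not exact, a closed brane can carry net charge and behaves as a particle, as is familiar from~\cite{Myers}. The horizon-wrapping instanton of~\cite{Hassan} belongs to this sector. Here too the brane nucleates faster if it is allowed to shrink.

Take $p=2$, $d=4$ and the quadratic action at the ultracold point, as in~\cite{Hassan}. A spherical brane of area $\mathcal A$ with flux $\Phi=2\pi N/e$ has charge $g\Phi$ and mass
\begin{equation}
M=T\mathcal A+\frac{\Phi^2}{2\mathcal A}\geq\sqrt{2T}\,\Phi .
\end{equation}
By~\eqref{eq:particle}, its exponent is $\pi M^2/(g\Phi E)$. The wrapped brane has $\mathcal A=4\pi r_0^2$. Its optimal flux is $\Phi_*=\mathcal A\sqrt{2T/3}$, which amounts to $N_*\sim r_0^2/r_e^2$ quanta, and
\begin{equation}
B_{\rm wrapped}=\frac{8\pi}3\frac{T\Phi_*}{gE}\sim Tr_0^2R .
\end{equation}
This treats the flux as continuous, which requires $N_*\gg1$.

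In that regime we may instead take a small contractible sphere with $N=1$ and $\mathcal A=\Phi/\sqrt{2T}\sim r_e^2$, which saturates the mass bound. For $\epsilon\lesssim r_e\ll R$ its exponent is
\begin{equation}
\label{eq:drop}
B_{\rm small}=\frac{4\pi^2T}{e\,gE}=\frac{3}{4N_*}\,B_{\rm wrapped}.
\end{equation}
If $r_e\ll\epsilon$, we use a sphere of radius $\epsilon$ with $\Phi\simeq\mathcal A\sqrt{2T}$ and find $B\sim T\epsilon^2R$. In both cases the exponent is smaller than $B_{\rm wrapped}$ by a factor of order $\max(\epsilon,r_e)^2/r_0^2$, whatever the value of $R/r_0$.

For higher even $p$, the construction of section~\ref{sec:weak} with $m=0$ likewise gives $B\lesssim T\max(\epsilon,r_e)^pR$. These processes are ordinary Schwinger production of a particle made from the brane. They compete with the neutral process and depend on the extra parameter $e$. For $p=2$ the tube is faster when $\epsilon R\ll r_e^2$ and the particle is faster when $\epsilon R\gg r_e^2$. We do not claim a lower bound on $B$ in the charged sector.

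\section{The Festina Lente bounds}
\label{sec:bounds}

We impose $B\geq B_0$ at $E=\Em$. Equations~\eqref{eq:flat} and~\eqref{eq:Kp} then give $K_pT\epsilon^kR^{n+1}\geq B_0$, and substituting~\eqref{eq:R} gives~\eqref{eq:FL}. For $p=1,2$ the optimal constants are
\begin{equation}
K_1=8\pi,\quad K_2=8\pi^2\quad\text{(Q)},\qquad K_1=\tfrac{16\pi}3,\quad K_2=\tfrac{16\pi^2}3\quad\text{(BI)}.
\end{equation}
In four dimensions, with the quadratic action, the bounds are
\begin{equation}
\label{eq:4d}
T_1^2\geq\frac{3B_0}{4\pi}\,(g\Mpl H)^2,\qquad T_2^2\geq\frac{3B_0}{4\pi^2\epsilon}\,(g\Mpl H)^2 .
\end{equation}
For the BI action the right sides are multiplied by $3/2$. For BI 3- and 4-branes we find
\begin{equation}
T_3\geq\frac{B_0}{81\pi^2\epsilon}\,(g\Em)^3,\qquad T_4\geq\frac{4B_0}{27\pi^3\epsilon^2}\,(g\Em)^3 .
\end{equation}
For $p\geq5$ the power of $T$ in~\eqref{eq:FL} is negative, and we obtain upper bounds on the tension at fixed $g$. This confirms the direction proposed in~\cite{HOM}, although the saddle assumed there does not exist for real fields. The charged process~\eqref{eq:drop} adds the condition $T_2\geq B_0\,e\,g\Em/4\pi^2$ in its range of validity.

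The option $R\gtrsim H^{-1}$ in~\eqref{eq:old} has disappeared, with one exception. For the quadratic action with $p\geq3$ we derived the scaling in~\eqref{eq:FL} only when $R\ll r_0$ or $\epsilon\gtrsim r_e$, and the constant is then the one implied by section~\ref{sec:weak}.

For $p=1,2$ the bounds are also sufficient. Let $R_{\rm u}$ be the value of $R$ at the ultracold point. From~\eqref{eq:nariai} and~\eqref{eq:s},
\begin{equation}
\frac{4\pi}{a(s)}=(d-1)H^2+\frac{E^2}{\Em^2}\left[\frac1{s^2R_{\rm u}^2}-(d-1)H^2\right].
\end{equation}
It follows that $\cB=\int_0^{s_*}a\,|w'|\,ds$ decreases with $E$ provided that
\begin{equation}
\label{eq:mono}
(d-1)\,s_*^2H^2R_{\rm u}^2\leq1 .
\end{equation}
Under this condition,~\eqref{eq:FL} is \emph{equivalent} to the statement that every neutral process has $B\geq B_0$ on every charged Nariai black hole. Otherwise it remains necessary, and~\eqref{eq:main} gives the exponent on the rest of the branch.

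To compare with~\cite{HOM} at the same threshold, define $\mathcal N=B_0/(T\epsilon^{p+1})$. Up to constants, the conditions are
\begin{equation}
\frac R\epsilon\gtrsim
\begin{cases}
\mathcal N^{1/(p+1)}&\text{round bubble~\cite{HOM}},\\
\mathcal N^{1/(n+1)}&\text{thin brane without flux, eq.~\eqref{eq:FL}},\\
\mathcal N^{1/2}&\text{thin brane with $\epsilon\gtrsim r_e$, eq.~\eqref{eq:twosided}}.
\end{cases}
\end{equation}
All three calculations require $R\gg\epsilon$, so each excludes a controlled region only if $\mathcal N\gg1$. In that case the new regions are parametrically larger for $p\geq2$. Weak coupling on the world-volume requires $T\epsilon^{p+1}\gtrsim1$, so this is the situation for large $B_0$. If $B_0\sim T\epsilon^{p+1}\sim1$, all three conditions reduce to $TR^{p+1}\gtrsim1$ and lie at the edge of semiclassical control. The numerical coefficients should then be regarded as extrapolations.

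\section{Comparison with string theory}
\label{sec:string}

Following~\cite{HOM}, we suppose that D-branes in a dS compactification keep their tree-level couplings on an unwarped internal space, with $g_s\ll1$ and $H\ll M_s$. For even $p$ the D$p$-brane has the BI Lagrangian with $\cF=2\pi\alpha'F$, and it couples to the RR 1-form through $Tg_s\int C_1\wedge\Omega$~\cite{Polchinski}. The canonically normalized bulk field is $A=g_sM_d^{(d-2)/2}C_1/\sqrt2$. Hence
\begin{equation}
\frac1R=\frac{\sqrt2\,E}{M_d^{(d-2)/2}},\qquad (d-1)H^2R_{\rm u}^2=\frac{d-3}{2(d-2)},
\end{equation}
independently of $p$ and $g_s$. Odd $p$-branes obtained by wrapping a D$(p+1)$-brane on a circle have the same $R$, with $\vartheta$ the Wilson line.

In four dimensions $R_{\rm u}=r_0/\sqrt2$. The round bubble would have radius $b\simeq2.2\,r_0$, so the flat space estimate does not apply to D-branes. Our results do apply, and~\eqref{eq:mono} is satisfied in every dimension. The smallest neutral exponent for a D2-brane on the four-dimensional Nariai branch is therefore
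\begin{equation}
B_{\rm D2}=\frac{4\pi^2}9\,\frac{\epsilon\,T_{\rm D2}}{H^2}.
\end{equation}
For general $p$, including $p=3,4$, we use the lower bound in~\eqref{eq:mainp}, which is also smallest at the ultracold point. With $\epsilon\sim M_s^{-1}$ and $T\gtrsim M_s^{p+1}/g_s$ it gives
\begin{equation}
B\gtrsim\frac1{g_s}\left(\frac{M_s}H\right)^2\gg1 .
\end{equation}
For $p\geq2$ this is far below the round estimate $g_s^{-1}(M_s/H)^{p+1}$, but it is still large. The checks in~\cite{HOM,Hassan} show that one chosen process is slow. The present check covers every neutral process within the probe BI description. The charged process of section~\ref{sec:flux} corresponds to the production of D0-branes, with $B\sim M_s/(g_sH)$. It is faster than the neutral processes and is also strongly suppressed.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have studied brane nucleation in the Nariai electric field without fixing the shape of the brane. For $p\geq2$, thin branes nucleate with a parametrically smaller exponent than round ones. For neutral strings and 2-branes the optimal exponent is~\eqref{eq:main}, including its coefficient and its dependence on the dS curvature. For higher $p$ the exponent obeys~\eqref{eq:mainp}, and its scaling is fixed by~\eqref{eq:twosided} when flux is available. These results lead to the FL bound~\eqref{eq:FL}, which includes 3- and 4-branes. They do not affect the bound of~\cite{HOM} on walls with an $A\wedge dA$ coupling, since that coupling does depend on the transverse shape.

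Several questions remain. For $p\geq3$ and $\epsilon\ll r_e$, the two sides of~\eqref{eq:mainp} differ by a factor $(R/\epsilon)^{n-1}$, and we have not closed this gap. For $p\geq2$ the optimal tube lies at the cutoff. A microscopic model may contain still faster processes, which would strengthen the FL bounds, and it would replace $\epsilon$ by a calculable number. Fixing $B_0$ requires the fluctuation determinant and the real-time evolution of the tubes. Finally, the back-reaction analysis of~\cite{ALSS} could be repeated with these extended charge carriers, to test whether the FL criterion applies to them at all.

\appendix

\section{The pointwise inequality}
\label{app:pointwise}

We show that $\cL\geq1+|\Omega|$ for $p\geq3$, that is for $n\geq2$. This implies~\eqref{eq:pointwise} with $w=1$ and $s_*=1$. At a point of $\Sigma$, put $\cF$ in canonical form, with skew eigenvalues $f_1\geq\dots\geq f_n\geq0$ on $n$ orthogonal planes.

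For even $p$, set $\alpha=f_1$ and $\beta=f_2\cdots f_n$. Then $|\Omega|=\alpha\beta$ and $\cL_{\rm BI}^2=\prod_i(1+f_i^2)$.

For odd $p$, let $\vartheta_i$ be the length of the projection of $d\vartheta$ on the $i$-th plane. Then
\begin{equation}
|\Omega|^2=\sum_i\vartheta_i^2\prod_{j\neq i}f_j^2,\qquad
\cL_{\rm BI}^2=\prod_i(1+f_i^2)+\sum_i\vartheta_i^2\prod_{j\neq i}(1+f_j^2).
\end{equation}
Here we set $\alpha=|d\vartheta|$ and $\beta=f_1\cdots f_{n-1}$, so that $|\Omega|\leq\alpha\beta$.

In both cases, expanding the products and dropping non-negative terms gives
\begin{equation}
\cL_{\rm BI}^2\geq1+\alpha^2+\beta^2+|\Omega|^2\geq(1+|\Omega|)^2 .
\end{equation}
For the quadratic action we have $\cL_{\rm Q}\geq1+\frac12(\alpha^2+\beta^2)\geq1+|\Omega|$ whenever $\beta$ is at most its first factor. This is automatic for $n=2$, and it holds for $n\geq3$ if all $f_i\leq1$.

\section{Volume above the shadow}
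\label{app:volume}

Let $J\leq1$ be the Jacobian of the projection $x$, that is, the product of the two singular values of $dx$. By Sard's theorem almost every point of $S^2_L$ is a regular value, and the coarea formula gives
\begin{equation}
\int_\Sigma\varphi(x)\,dV\geq\int\varphi\,v\,\varpi,\qquad v(x)=\int_{\Sigma_x}\frac{dV_{p-1}}{J}.
\end{equation}
To establish~\eqref{eq:density} we bound $v$ at regular values in the shadow. The shadow is not the whole sphere, since $S\leq S_*<4\pi L^2$.

For $p=1$ the map $x$ is not onto and so has degree zero. A regular value in the shadow therefore has at least two preimages, and $v\geq2$.

For $p=2$ the fibre contains a closed curve in the totally geodesic submanifold $\{x\}\times S^{d-2}$. Let $t$ be its unit tangent and $\kappa$ its curvature vector, which points along $S^{d-2}$ and is orthogonal to $t$. Both singular values of $dx$ lie between $J$ and $1$. Any unit vector tangent to $\Sigma$ and orthogonal to $t$ thus has a component of length at most $\sqrt{1-J^2}$ along $S^{d-2}$. The part of $\kappa$ tangent to $\Sigma$ therefore has length at most $|\kappa|\sqrt{1-J^2}$. The normal part is $\mathrm{II}(t,t)$, so
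\begin{equation}
J\,|\kappa|\leq|\mathrm{II}(t,t)|\leq1/\epsilon .
\end{equation}
The Fenchel-Borsuk theorem~\cite{Fenchel} states that a closed curve in Euclidean space has total curvature at least $2\pi$. Applying it in $\mathbb R^{d-1}\supset S^{d-2}$ gives
\begin{equation}
2\pi\leq\oint\sqrt{|\kappa|^2+r_0^{-2}}\;dl\leq\sqrt{\epsilon^{-2}+r_0^{-2}}\oint\frac{dl}J .
\end{equation}
Hence $v\geq2\pi\epsilon\,(1+\epsilon^2/r_0^2)^{-1/2}$, as required.

For general $p$, choose a maximal set of points in the shadow with mutual distances at least $2\epsilon$. Discs of radius $2\epsilon$ about them cover the shadow, so there are at least $S/4\pi\epsilon^2$ points. Above each, pick a point of $\Sigma$ and take the open intrinsic ball of radius $\epsilon$ around it. These balls are disjoint because $x$ does not increase distances. For $\epsilon\ll r_0,L$ the curvature bound implies that each ball contains a graph over a tangent ball of radius $\epsilon/2$, and so has volume at least $c_p\epsilon^{p+1}$. Summing gives ${\rm Vol}(\Sigma)\geq c_p\epsilon^{p-1}S/4\pi$.

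\end{document}
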